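\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,bbm}

\newcommand{\Ket}[1]{|#1\rangle}
\newcommand{\KetBra}[1]{|#1\rangle\langle #1|}
\newcommand{\Eins}{\mathbbm 1}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Proof}{\par\noindent\emph{Proof.} }
\newcommand{\Step}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Done}{\hfill$\Box$\medskip}

\begin{document}
\title{Measuring Dicke state witnesses with the fewest local settings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
We study how many local measurement settings are needed for the projector
witness, or equivalently the fidelity, of the $N$-qubit Dicke state with
$k\le N/2$ excitations. We prove that the minimal number is exactly
$(k+1)(N-k)+1$ if $k\le2$ or $N\ge6k(k-1)$, and that it always lies between
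$(k+1)N/4$ and $(k+1)N$. The lower bounds allow different measurement
directions on different qubits. For the balanced Dicke states of four and six
qubits we reduce the number of settings from nine to seven, which is optimal,
and from 21 to 13.

\section{Introduction}

An experiment that aims at a pure multi-qubit state $\Ket\psi$ is usually
judged by the fidelity. The same number gives the expectation value of the
witness $\alpha\Eins-\KetBra\psi$, which for suitable $\alpha$ detects genuine
multipartite entanglement \cite{bourennane}. Separated parties have to assemble
the projector from local measurements, and each setting must be implemented
separately. It is therefore natural to ask for the smallest number of settings.

G\"uhne and Hyllus \cite{gh} answered this question for two states of three
qubits: the GHZ state needs four settings and the W state five. The W state is
the first of the Dicke states $\Ket{D_{N,k}}$, the uniform superpositions of
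all $N$-bit strings of weight $k$. For these, several decompositions have been
found since. The $N$-qubit W state can be measured with $2N-1$ settings
\cite{toolbox}, $\Ket{D_{4,2}}$ with nine \cite{toth09,campbell}, and
$\Ket{D_{6,3}}$ with 21 \cite{toth09}. Any permutationally invariant operator
needs at most $(N+1)(N+2)/2$ settings \cite{toth10,zhou}. The closest earlier
work is that of Zhou, Guo and Ma \cite{zhou}. They showed that $k(2k+3)N+1$
settings suffice for $\Ket{D_{N,k}}$, and that $N-2k+1$ are necessary if all
qubits are measured in the same direction. They left the reduction of their
count, in particular for $k=2$, as an open problem. There are also cheaper
schemes which only bound the fidelity \cite{toth09} or verify the state
\cite{liu}; here we want the exact value.

The known bounds differ by a factor of order $k^2$ for large $N$, and for
$N=2k$ the lower one is trivial. We improve both. Let $s(N,k)$ be the minimal
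number of settings for $\KetBra{D_{N,k}}$. Flipping all qubits, we may assume
$k\le N/2$.

\Head{Theorem.} Let $1\le k\le N/2$.
\begin{enumerate}
\item[(a)] If $k\le2$ or $N\ge6k(k-1)$, then
\begin{equation}
s(N,k)=(k+1)(N-k)+1.
\end{equation}
\item[(b)] In all cases $s(N,k)\ge(k+1)(N+1-3k/2)$. Moreover,
$s(N,k)\le(k+1)(N-k)+1$ if $N=2k$ or $N\ge3k-1$, and $s(N,k)\le2k^2+k$
otherwise.
\end{enumerate}

In particular $(k+1)N/4<s(N,k)\le(k+1)N$. For $k=1$ the formula returns the
count of \cite{toolbox}, and for $N=3$ the value five of \cite{gh}. Our main
concern is $k\ge2$.

Section 2 translates local decompositions into statements about polynomials.
Section 3 illustrates this with $\Ket{D_{4,2}}$. In Section 4 we construct the
decompositions for $N$ qubits, and in Section 5 we prove the lower bounds.

\section{Local decompositions}

A \emph{setting} is a tuple $n=(n_1,\dots,n_N)$ of nonzero vectors in
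$\mathbb R^3$. Party $l$ measures $n_l\cdot\vec\sigma$, so only the axes
matter. One setting gives access to the linear combinations of tensor products
whose $l$-th factor is $\Eins$ or $n_l\cdot\vec\sigma$. These are the local von
Neumann measurements (LvNMs) of \cite{gh}. A set $\XX$ of settings
\emph{measures} an operator if the operator is a sum of LvNMs with settings in
$\XX$. A setting is \emph{symmetric} if all its axes coincide. A vector is
\emph{polar} if it is parallel to the $z$-axis.

We put $M=N-k$ and $P=\binom Nk\KetBra{D_{N,k}}$. Square brackets denote
coefficients of polynomials or power series. To a one-qubit operator $X$ we
assign the \emph{symbol}
\[
\hat X=X_{00}+X_{10}\,\xi+X_{01}\,\eta+X_{11}\,\xi\eta .
\]
The symbol of a tensor product is the product of the symbols, and we extend
linearly. Then $\mathrm{Tr}(XP)=[\xi^k\eta^k]\hat X$ for every $N$-qubit
operator $X$.

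We identify a linear form $a\cdot(x,y,z)$ with the operator
$a\cdot\vec\sigma$. With $u=(x-iy)/2$ and $v=(x+iy)/2$ we have
\[
\hat u=\xi,\qquad \hat v=\eta,\qquad \hat z=1-\xi\eta,\qquad
\hat\Eins=1+\xi\eta .
\]
A real vector is polar iff $u$ vanishes on it, and likewise for $v$. A
\emph{form on} a set $S$ of qubits is a complex multilinear form $g$ in the
vectors $n_l$, $l\in S$. We write $u_l$ for $u(n_l)$, and so on. A form
corresponds to an operator $X_g$ with symbol $\hat g$.

Suppose that $\XX$ measures $P$, and let $Y$ be any operator on the qubits
outside $S$. The trace of $X_g\otimes Y$ against a LvNM with setting $n$ is
$g(n)$ times a number that does not depend on $g$. This has two consequences.
First, there are real numbers $c_n$ such that
\begin{equation}\label{top}
\Lambda(g):=[\xi^k\eta^k]\hat g=\sum_{n\in\XX}c_n\,g(n)
\qquad\mbox{for all forms $g$ on all $N$ qubits.}
\end{equation}
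Second,
\begin{equation}\label{vanish}
g|_\XX=0\quad\Longrightarrow\quad[\xi^k\eta^k]\,\hat g\,\hat Y=0
\quad\mbox{for all }Y.
\end{equation}

Let $V_S\subseteq\mathbb C^\XX$ be the space of functions on $\XX$ given by
forms on $S$. Let
\[
A=\mathbb C[\xi,\eta]/(\xi^{k+1},\eta^{k+1}),\qquad \mm=(\xi,\eta).
\]
If $|S|\le M$, at least $k$ qubits lie outside $S$, so $\hat Y$ can be any
element of $A$. By (\ref{vanish}), a form that vanishes on $\XX$ then has symbol
zero in $A$. Hence the symbol defines a linear map
\[
\pi:V_S\to A\qquad(|S|\le M).
\]
Its image is spanned by the elements $\xi^a\eta^b(1-\xi\eta)^{|S|-a-b}$ with
$a+b\le|S|$. It therefore maps onto $A/\mm^{|S|+1}$.

Finally, let $E_\phi$ be the plane spanned by the $z$-axis and
$(\cos\phi,\sin\phi,0)$. We will use the real forms
\[
\ell_\phi=y\cos\phi-x\sin\phi=i(e^{i\phi}u-e^{-i\phi}v),\qquad
t_\phi=x\cos\phi+y\sin\phi .
\]
The plane $E_\phi$ is the kernel of $\ell_\phi$.

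\section{Four qubits}

For a real vector $m$ put
$\{m\}=(|m|\Eins+m\cdot\vec\sigma)^{\otimes4}+(|m|\Eins-m\cdot\vec\sigma)^{\otimes4}$.
This is a LvNM. With $\alpha_j=2\pi j/3$ we have
\begin{equation}\label{four}
\KetBra{D_{4,2}}=\frac5{48}\{(0,0,1)\}
+\sum_{j=0}^2\Bigl(\frac1{18}\{(\cos\alpha_j,\sin\alpha_j,\tfrac12)\}
-\frac1{36}\{(\cos\alpha_j,\sin\alpha_j,1)\}\Bigr).
\end{equation}
To check this, note that both sides contain only products of an even number of
Pauli matrices. The four-body terms agree because
\[
z^4-4z^2(x^2+y^2)+(x^2+y^2)^2=\frac{10}3z^4
+\sum_{j=0}^2\Bigl(\frac{16}9(t_{\alpha_j}+\tfrac z2)^4
-\frac89(t_{\alpha_j}+z)^4\Bigr).
\]
The other terms follow from these, since both sides are supported on the
symmetric subspace, where $\sum_i\sigma_i\otimes\sigma_i=\Eins$ for any two
qubits. The decomposition (\ref{four}) uses seven settings.

\Head{Proposition 1.} Six settings do not suffice for $\Ket{D_{4,2}}$, so
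(\ref{four}) is optimal.
\Proof
Suppose $|\XX|\le6$. For any two qubits $S$, the space $V_S$ maps onto the
six-dimensional space $A/\mm^3$. Hence $|\XX|=6$, $V_S=\mathbb C^\XX$, and $\pi$
is injective. Antisymmetric forms on $S$ have symbol zero, so they vanish on
$\XX$. Thus all settings are symmetric, and we regard them as six vectors.

Let $\mathbf e=(z^2,uv,uz,vz,u^2,v^2)^T$. By (\ref{top}), the matrix
$\Gamma=\Lambda(\mathbf e\mathbf e^T)$ equals
$\sum_nc_n\mathbf e(n)\mathbf e(n)^T$. From the symbols we find
\[
\Gamma=\begin{pmatrix}6&-2\\-2&1\end{pmatrix}\oplus
\begin{pmatrix}0&-2\\-2&0\end{pmatrix}\oplus
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
This matrix is invertible and the six vectors $\mathbf e(n)$ form a basis.
Therefore
\[
1/c_n=\mathbf e(n)^T\Gamma^{-1}\mathbf e(n)
=\bigl(\tfrac12z^4+uvz^2+5u^2v^2\bigr)(n).
\]
Since $uv=(x^2+y^2)/4$, all $c_n$ are positive. Then (\ref{top}) gives
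$\Lambda(uvz^2)\ge0$, but $\Lambda(uvz^2)=-2$.
\Done

\section{Decompositions for $N$ qubits}

We use symmetric settings in $k+1$ equally spaced planes. This choice parallels
the $k+1$ phases used in homodyne tomography of states with at most $k$ photons
\cite{leonhardt}. The difficulty is to manage with only $M$ directions in each
plane.

The two eigenstates of a spin direction can be written as
$\Ket0+\omega\Ket1$, with $\omega\in\mathbb C\cup\{\infty\}$. We call the two
points $(\xi,\eta)=(\bar\omega,\omega)$ the \emph{nodes} of the direction.
Below, $H$ is a polynomial of degree at most $N$ in each of $\xi$ and $\eta$.
It vanishes at the node $\omega=\infty$ if $[\xi^N\eta^N]H=0$.

\Head{Lemma 1.} A set $\XX$ of symmetric settings measures $P$ iff
$[\xi^k\eta^k]H=0$ for every $H$ that vanishes at all its nodes.
\Proof
The number $\hat X(\bar\omega,\omega)$ is the expectation value of $X$ in
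$(\Ket0+\omega\Ket1)^{\otimes N}$. So the condition implies that $P$ is a linear
combination of projectors onto such states, and these are LvNMs.

Conversely, $H$ is a homogeneous polynomial of degree $N$ in
$\hat\Eins,\hat x,\hat y,\hat z$. Using
$\hat\Eins^2=\hat x^2+\hat y^2+\hat z^2$ we can write
$H=p(\hat x,\hat y,\hat z)+\hat\Eins\,p'(\hat x,\hat y,\hat z)$, with $p,p'$
homogeneous of degrees $N$ and $N-1$. If $H$ vanishes at both nodes of a unit
vector $n$, then $p(n)\pm p'(n)=0$. Thus the polarizations of $p$ and $p'$
vanish on $\XX$, and (\ref{vanish}) applies.
\Done

For $j=0,\dots,k$ put $\phi_j=j\pi/(k+1)$ and $\eps_j=(-1)^j$. We write
$E_j,\ell_j,t_j$ for $E_{\phi_j},\ell_{\phi_j},t_{\phi_j}$. The restriction of a
polynomial or power series $H$ to the $j$-th plane is
\[
H_j(w)=H(e^{-i\phi_j}w,\,e^{i\phi_j}w).
\]
The symbols of $\ell_j,t_j,z$ restrict to $0$, $2w$ and $1-w^2$.

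The tuples $(H_0,\dots,H_k)$ that come from power series form a ring $\PP$. It
contains the inverse of each element with nonzero constant term. The
coefficient of $w^a$ of its elements ranges over
\[
\PP_a=\mathrm{span}\{(e^{im\phi_j})_j:\ m=-a,-a+2,\dots,a\}
\subseteq\mathbb C^{k+1}.
\]
This space has dimension $\min(a,k)+1$. With respect to the pairing
$\sum_jf_jf'_j$ we have
\begin{equation}\label{dual}
\PP_a^\perp=\eps\,\PP_{k-1-a}\qquad(0\le a\le k-1).
\end{equation}
Indeed, $\eps_j=e^{i(k+1)\phi_j}$, the sum $\sum_je^{2i\nu\phi_j}$ vanishes for
$1\le\nu\le k$, and the dimensions add up to $k+1$.

For a polynomial $f$ of formal degree $d$ put $f^*(w)=(-w)^df(-1/w)$. This
operation is multiplicative, and $[w^b]f^*=(-1)^b[w^{d-b}]f$. The nodes of a
non-polar direction in $E_j$ correspond to the two roots of $1-cw-w^2$, for a
unique real $c$. Hence choosing $M$ non-polar directions in $E_j$ amounts to
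choosing a real polynomial $G_j$ of degree $2M$ with simple real roots and
$G_j^*=(-1)^MG_j$. We split it as
\[
G_j=Q_j+\mu_jw^k+w^{k+1}R_j,
\]
where $Q_j$ has formal degree $k-1$.

\Head{Lemma 2.} These $(k+1)M$ symmetric settings measure $P$ iff all $\mu_j$
vanish and the two tuples
\begin{equation}\label{tuples}
(\eps_jQ_j^*/G_j)_j,\qquad(\eps_jR_j/G_j)_j
\end{equation}
lie in $\PP$. Together with $\sigma_z^{\otimes N}$, they measure $P$ if all
$\mu_j$ vanish and the tuples agree with elements of $\PP$ modulo $w^{k-1}$.
\Proof
We apply Lemma 1. A polynomial $H$ vanishes at the nodes iff $H_j=G_jK_j$ for
all $j$, with $K_j$ of formal degree $2k$. We have
$(k+1)[\xi^k\eta^k]H=\sum_j[w^{2k}]H_j$. Separating the middle, lower and upper
coefficients of $K_j$, and using $K_j^*=(-1)^MH_j^*/G_j$, gives
\[
[w^{2k}]H_j=\mu_j[w^k]K_j+[w^{k-1}]\frac{H_jR_j}{G_j}
+(-1)^{k-1+M}[w^{k-1}]\frac{H_j^*Q_j^*}{G_j}.
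\]
A tuple of polynomials of formal degree $2N$ comes from some $H$ iff its
coefficient of $w^a$ lies in $\PP_{\min(a,2N-a)}$ for every $a$. This constrains
only the $k$ lowest and the $k$ highest coefficients. So the numbers $[w^k]K_j$
are arbitrary, while $(H_j)_j$ and $(H_j^*)_j$ are, modulo $w^k$, arbitrary and
independent elements of $\PP$. The first claim now follows from (\ref{dual}).

The setting $\sigma_z^{\otimes N}$ adds the conditions $H_j(0)=H_j^*(0)=0$. Then
the coefficients of $w^{k-1}$ in (\ref{tuples}) no longer enter.
\Done

\Head{Proposition 2.} If $N=2k$ or $N\ge3k-1$, then $s(N,k)\le(k+1)M+1$.
\Proof
Let $B$ be a product of $M-k+1$ factors $1-cw-w^2$, where the values $c$ are
distinct and form a set symmetric under $c\mapsto-c$. Then $B=1+w^2B_1$ is even
and has simple real roots. For $k=1$ we take $G_j=B$ in Lemma 2. From now on let
$k\ge2$.

Choose a real linear form $\lambda(x,y)$ that does not vanish on any
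$(\cos\phi_j,\sin\phi_j)$. Put
\[
p_j(w)=\kappa\prod_{b=1}^{k-2}\bigl(1-bw\lambda(\cos\phi_j,\sin\phi_j)\bigr),
\]
so that $(p_j)_j\in\PP$. For large $\kappa$, each polynomial
$p_j+\eps_jw^{k-1}$ has $k-1$ simple, nonzero, real roots: $k-2$ lie near the
roots of $p_j$, and the last one is large. Fix such a $\kappa$.

For small $\tau>0$ put $\zeta_j(w)=\tau^{k-1}p_j(w/\tau)$. Define $Q_j$ to have
leading term $\eps_jw^{k-1}$ and to satisfy
\begin{equation}\label{Qdef}
Q_j\equiv\eps_j\zeta_jQ_j^*\pmod{w^{k-1}}.
\end{equation}
This is a real linear system for the $k-1$ lower coefficients of $Q_j$. Its
matrix is $\Eins+O(\tau)$ and its right-hand side is $O(\tau)$, so it has a
unique solution, which is $O(\tau)$. Inserting this into (\ref{Qdef}) gives
\begin{equation}\label{Qasy}
[w^a]Q_j=\tau^{k-1-a}\bigl([w^a]p_j+O(\tau)\bigr),\qquad a\le k-2 .
\end{equation}
Now define $G_j$, of formal degree $2M$, by
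\[
G_j\equiv Q_j+w^{k+1}Q_j^*B_1\pmod{w^{M+1}},\qquad G_j^*=(-1)^MG_j .
\]
The second relation fixes the upper coefficients and puts no condition on the
middle one.

Clearly $\mu_j=0$. We also have $R_j\equiv Q_j^*B_1$ modulo $w^{k-1}$. For
$M\ge2k-1$ this holds by definition. For $M=k$ the symmetry gives $R_j=-Q_j^*$,
and $B_1=-1$. By (\ref{Qdef}), the tuples (\ref{tuples}) are thus congruent to
$(1/\zeta_j)_j$ and $(B_1/\zeta_j)_j$. Both lie in $\PP$, since $B_1$ is even and
$w^2$ is the restriction of $\xi\eta$.

It remains to locate the roots. As $\tau\to0$, the polynomial $G_j$ tends to
$\eps_jw^{k-1}B$, which has the same symmetry. So $G_j$ has $2(M-k+1)$ real
roots near those of $B$. By (\ref{Qasy}), $\tau^{1-k}G_j(\tau w)$ tends to
$p_j+\eps_jw^{k-1}$. This gives $k-1$ real roots of order $\tau$, and the
symmetry $w\mapsto-1/w$ gives $k-1$ of order $1/\tau$. These are $2M$ distinct
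real roots, so Lemma 2 applies.
\Done

For $\Ket{D_{6,3}}$ this gives 13 settings. Taking the matrix element
$\langle0|\cdot\Ket0$ on one qubit shows that $s(N,k)\le s(N+1,k)$. For
$2k<N<3k-1$ we therefore get $s(N,k)\le s(3k-1,k)\le2k^2+k$.

\section{Optimality for $N$ qubits}

In this section $\XX$ is any set of settings that measures $P$. We do not
assume that the settings are symmetric.

We first add up the growth of $\dim V_S$ as qubits are adjoined. Arguments of
this kind were used by Carlini, Catalisano and Geramita for the Waring rank of
monomials \cite{ccg}. A version for tensor rank, based on multiplication by
forms that vanish at no point of the decomposition, is due to Han et al.\
\cite{han}. Our multiplier $v_l$ may vanish, and the polar settings need separate
treatment.

\Head{Proposition 3.} If $|S|<M$ and $l\notin S$, then
\begin{equation}\label{growth}
\dim V_{S\cup\{l\}}\ge\dim V_S+\min(|S|+1,k)+1 .
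\end{equation}
Consequently $|\XX|\ge L:=(k+1)(N+1-3k/2)$.
\Proof
Let $V_S^l$ consist of the functions in $V_S$ supported on settings that are
polar at $l$. It is the kernel of multiplication by $v_l$. The spaces $v_lV_S$
and $z_lV_S^l$ have disjoint supports, so
\begin{equation}\label{kernel}
v_lV_S\oplus z_lV_S^l\subseteq V_{S\cup\{l\}}
\end{equation}
has dimension $\dim V_S$. For $g\in V_S^l$ we have $\eta\,\pi(g)=0$, hence
$\pi(g)\in(\eta^k)$. So $\pi$ maps the space (\ref{kernel}) into the ideal
$(\eta)$. But the image of $V_{S\cup\{l\}}$ in
$A/(\eta)=\mathbb C[\xi]/(\xi^{k+1})$ has dimension $\min(|S|+1,k)+1$. This
proves (\ref{growth}). Starting from $\dim V_\emptyset=1$ we obtain
$|\XX|\ge\sum_{m=0}^M(\min(m,k)+1)=L$.
\Done

This completes part (b) of the theorem, and part (a) for $k=1$. To go further we
use real-rootedness, which also governs the real rank of binary monomials
\cite{boij}. We need the classical rule of de Gua \cite{rahman}: if a real
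polynomial $f=\sum f_aw^a$ has only real roots, and $f_a=0$ for an index $a$
strictly between its order of vanishing at $0$ and its degree, then
$f_{a-1}f_{a+1}<0$. We combine it with the substitution method for tensor rank
\cite{bcs}.

\Head{Lemma 3.} Let $k\ge2$ and $M\ge k+1$, and fix $j$. Let $Y$ be a set of
settings of $M$ qubits, and $d_n$ real numbers, such that
\[
[w^k]\,\hat g_j(w)=\sum_{n\in Y}d_n\,g(n)
\]
for all forms $g$ on these qubits. Then $|Y|\ge M$. If $|Y|=M$, the tensors
$\bigotimes_ln_l$ with $n\in Y$ are linearly independent even after any one qubit
is omitted.
\Proof
Consider a product of $M-1$ real linear forms on different qubits. Each is of
the type $z+\alpha x+\beta y$, except that one may be $t_j$. Its symbol restricts
to a real-rooted polynomial $f$ of degree at least $2M-3\ge k$, which vanishes at
$0$ at most to first order. Completing the product by $t_j$ or by $z$ on the last
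qubit gives the values $2f_{k-1}$ and $f_k-f_{k-2}$. By de Gua's rule these are
not both zero. So no such product vanishes on all of $Y$.

Now go through $M-1$ qubits in turn, choosing one factor for each. The settings
not yet annihilated cannot all be polar at the current qubit, since otherwise the
factor $t_j$ would annihilate them all. So we can annihilate one of them with a
factor $z+\alpha x+\beta y$. At least one setting survives all $M-1$ steps, hence
$|Y|\ge M$.

Finally, suppose the tensors become dependent when qubit $l$ is omitted. Then one
term can be absorbed into the others by changing their real vectors on qubit $l$.
For $|Y|=M$ this contradicts the first claim.
\Done

The next proof shows that a small set of settings must have the shape considered
in Lemma 2. Its starting point is analogous to the fact that extremal growth of a
Hilbert function forces points onto a curve \cite{bgm}.

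\Head{Proposition 4.} Let $k\ge2$. If $N\ge k^2+3k+1$, then $|\XX|\ge(k+1)M$. If
$N\ge6k(k-1)$, then $|\XX|\ge(k+1)M+1$, so the decomposition of Proposition 2 is
optimal.
\Proof
The second hypothesis implies the first, which says that $M\ge(k+1)^2$. Assume
this, and assume $|\XX|\le(k+1)M$.

\Step{Step 1: splitting by planes.}
Start with a set $S$ of $k$ qubits. As long as some $l$ makes (\ref{growth})
strict, add it to $S$. After $e$ additions, Proposition 3 gives $|\XX|\ge L+e$,
so $e\le(k+1)(k-2)/2$. The process therefore stops with $|S|=k+e<M$, and
(\ref{growth}) is then an equality for every $l\notin S$.

Let $U=\{g\in V_S:\pi(g)\in\mm^k\}$. It has codimension $k(k+1)/2$ in $V_S$, so
\begin{equation}\label{dimU}
\dim U\ge(k+1)+e(k+2).
\end{equation}
Fix $l\notin S$. Equality in (\ref{growth}) means that (\ref{kernel}) is the
whole preimage of $(\eta)$ in $V_{S\cup\{l\}}$. In the same way
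$u_lV_S\oplus z_lV_S^l$ is the preimage of $(\xi)$. Note that
$V_S^l\subseteq U$.

If $g\in V_S$ and $\pi(g)\in(\eta)$, then $z_lg=v_lg'+z_lg''$ with
$g''\in V_S^l$. So the part of $g$ supported on settings polar at $l$ is $g''$,
which lies in $U$. The same holds if $\pi(g)\in(\xi)$. Every element of $U$ is a
sum of two functions of these kinds: subtract a suitable multiple of a product of
$k$ factors $u$ and $e$ factors $z$. Hence $U$ is closed under taking the polar
part.

Next, for $g\in U$ we have $\xi\pi(g)\in(\eta)$, because $\xi^{k+1}=0$. So
$u_lg=v_lg'+z_lg''$, and evaluating at the polar settings shows $g''=0$. Then
$\eta\pi(g')=\xi\pi(g)\in\mm^{k+1}$, which forces $g'\in U$. Removing the polar
part of $g'$, we see that $U$ is closed under multiplication by the function that
equals $u_l/v_l$ at non-polar settings and $0$ at polar ones.

This function equals $e^{-2i\phi}$ if $n_l$ is non-polar and lies in $E_\phi$. We
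call $\phi$ (modulo $\pi$), or ``polar'', the \emph{type} of $n$ at $l$. The
indicator functions of the types are polynomials in this function. Therefore
\[
U=\bigoplus_YU_Y,
\]
where $Y$ runs over the classes of settings that have the same type as each other
at every $l\notin S$, and $U_Y$ is the part of $U$ supported on $Y$.

\Step{Step 2: there are $k+1$ main planes.}
Call $Y$ \emph{occupied} if $\pi(U_Y)\not\subseteq\mm^{k+1}$. If $Y$ is polar at
some $l\notin S$, or has different types at two such qubits, then both $\xi$ and
$\eta$ annihilate $\pi(U_Y)$. In that case
$\pi(U_Y)\subseteq\mathbb C\,\xi^k\eta^k$, and $Y$ is not occupied.

So an occupied class has a single type $\phi$ at all $l\notin S$, and
$\hat\ell_\phi\,\pi(U_Y)=0$. The homogeneous elements of degree $k$ that are
annihilated by $\hat\ell_\phi$ are the multiples of
\[
F_\phi=\sum_{a=0}^k(e^{i\phi}\xi)^a(e^{-i\phi}\eta)^{k-a}.
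\]
Since $U$ maps onto the $(k+1)$-dimensional space $\mm^k/\mm^{k+1}$, the number
$d$ of occupied classes is at least $k+1$.

For an occupied class, multiply $U_Y$ by all linear forms on one further qubit
$l$, and repeat until $M$ qubits are used. All these functions are supported on
$Y$. Each step raises the dimension: multiplication by $v_l$ is injective and
gives symbols in $\mm^{k+1}$, whereas multiplication by $z_l$ gives a symbol
outside $\mm^{k+1}$. Hence $|Y|\ge\dim U_Y+M-k-e$.

Let $Z$ be the union of the unoccupied classes, and $U_Z$ the sum of their
spaces. Summing over all classes and using (\ref{dimU}) and $|\XX|\le(k+1)M$, we
get
\[
e+(d-k-1)(M-k-e)+|Z|-\dim U_Z\le k^2-1 .
\]
If $d\ge k+2$, the left-hand side is at least $M-k>k^2$. So $d=k+1$, and
\begin{equation}\label{Zsmall}
e+|Z|-\dim U_Z\le k^2-1 .
\end{equation}
Let $\phi_0,\dots,\phi_k$ be the types of the occupied classes.

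\Step{Step 3: removing the other settings.}
Choose the coefficients in (\ref{top}) with minimal support
$\XX_0\subseteq\XX$. The tensors $\bigotimes_ln_l$ with $n\in\XX_0$ are then
linearly independent. Put $Z_0=Z\cap\XX_0$.

Enlarge $S$ one qubit at a time, as long as this increases the dimension of
$V_S|_{Z_0}$, and call the result $S'$. At the start, the codimension of this
space in $\mathbb C^{Z_0}$ is at most $|Z|-\dim U_Z$. By (\ref{Zsmall}),
$|S'|\le k^2+k-1$, so the complement $J$ of $S'$ has at least $2k+2$ qubits.

For $l\in J$, scale the vectors $n_l$ so that some linear form equals $1$ on all
of them. Since adding $l$ does not increase the dimension, $V_{S'}|_{Z_0}$ is
closed under multiplication by linear forms on $l$. It therefore contains the
restrictions of all forms on $N$ qubits. By independence,
$V_{S'}|_{Z_0}=\mathbb C^{Z_0}$.

For a tuple $T=(l_0,\dots,l_k)$ of distinct qubits put
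\[
C_T=\prod_{j=0}^k\ell_{\phi_j}(n_{l_j}).
\]
Its symbol $\hat C$ is homogeneous of degree $k+1$ and does not depend on $T$.
Let $T\subseteq J$, so that $C_T$ vanishes outside $Z$. For $n\in Z_0$, choose a
form $g$ on $S'$ that equals $1$ at $n$ and $0$ on the rest of $Z_0$. By
(\ref{top}),
\begin{equation}\label{isolate}
[\xi^k\eta^k]\,\hat C\,\hat g\,\hat g'=c_n\,C_T(n)\,g'(n)
\end{equation}
for all forms $g'$ on $J\setminus T$.

The left-hand side is invariant under permutations of $J\setminus T$. It vanishes
if $g'$ is a product of factors $u$, since there are at least $k+1$ of them. So
if $C_T(n)\ne0$, the vectors $n_l$ with $l\in J\setminus T$ are all parallel, and
indeed polar.

It follows from (\ref{top}) that $\Lambda(C_Tgg')=0$ for every form $g$ on $S'$
and every product $g'$ that contains a factor $u$ or $v$. Let $g'$ have $a$
factors $u$ and $b$ factors $v$, where $a+b=k-1\ge1$, and let all other factors
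of $g$ and $g'$ be $z$. We obtain $[\xi^{k-a}\eta^{k-b}]\hat C=0$. Thus
$\hat C=0$ in $A$.

This has two consequences. By (\ref{isolate}), $C_T$ vanishes on all of $\XX_0$.
Moreover, $\hat C$ is a combination of $\xi^{k+1}$ and $\eta^{k+1}$, so the planes
are equally spaced. Rotations about the $z$-axis preserve $P$, and we may assume
$\phi_j=j\pi/(k+1)$, as in Section 4.

\Step{Step 4: counting.}
Let $C_{T,j}$ be $C_T$ with its $j$-th factor omitted. Its symbol is a nonzero
multiple of $F_{\phi_j}$. So for all forms $g$ on the other $M$ qubits,
\[
\Lambda(C_{T,j}\,g)=\kappa_j\,[w^k]\,\hat g_j(w)
\]
with a real $\kappa_j\ne0$. By (\ref{top}) and Lemma 3, the set
$\XX_j=\{n\in\XX_0:C_{T,j}(n)\ne0\}$ has at least $M$ elements. These sets are
disjoint, because $C_T$ vanishes on $\XX_0$. This proves the first claim. It also
shows that $\XX=\XX_0$ is the union of the $\XX_j$, and that $|\XX_j|=M$.

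\Step{Step 5: the settings are symmetric.}
Let $l$ be a qubit that does not occur in $C_{T,j}$. The form
$C_{T,j}\,\ell_j(n_l)$ has symbol $\hat C=0$. By (\ref{top}) it yields a linear
relation among the settings of $\XX_j$, restricted to the other $M-1$ qubits.
Lemma 3 makes this relation trivial, so $n_l\in E_j$ for all $n\in\XX_j$.

Take a second tuple $T'\subseteq J$, disjoint from $T$. For $n\in\XX_j$ and
$i\ne j$ we now know that $C_{T',i}(n)=0$. Hence $T'$ defines the same sets
$\XX_j$, and the argument above covers the remaining qubits. So every vector of a
setting in $\XX_j$ lies in $E_j$.

Consequently $C_T$ vanishes on $\XX$ for every tuple $T$, inside $J$ or not, and
Step 4 applies to all of them. In particular $C_{T,j}$ vanishes nowhere on
$\XX_j$, and no vector is polar.

Given two qubits $a,b$ and an index $j$, choose $i\ne j$ and a tuple with $l_i=a$
and $l_j=b$. In $C_{T,j}$ replace the factor $\ell_i(n_a)$ by
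\[
\ell_i(n_a)\,z(n_b)-z(n_a)\,\ell_i(n_b).
\]
The resulting form has symbol zero and vanishes outside $\XX_j$. It again yields
a relation on $M-1$ qubits, which must be trivial. Since $\ell_i$ and $z$ are
coordinates on $E_j$, the vectors $n_a$ and $n_b$ are parallel for all
$n\in\XX_j$.

\Step{Step 6: one more setting is needed.}
We are now in the situation of the first part of Lemma 2. So $\mu_j=0$, and
$Q_j^*(0)=[w^{k-1}]G_j\ne0$ by de Gua's rule. The inverse $(\eps_jG_j/Q_j^*)_j$
of the first tuple in (\ref{tuples}) then lies in $\PP$. By (\ref{dual}),
\begin{equation}\label{sumzero}
\sum_{j=0}^k[w^{k-1}]\frac{G_j}{Q_j^*}=0 .
\end{equation}
We show that every term is positive if $N\ge6k(k-1)$. Drop the index $j$, and
write $Q^*/Q^*(0)=\sum_bq_bw^b$ and $Q^*(0)/Q^*=\sum_br_bw^b$. Then
\begin{equation}\label{term}
[w^{k-1}]\frac G{Q^*}=1+\sum_{b=1}^{k-1}(-1)^bq_br_b .
\end{equation}

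Put $\gamma_a=G^{(a)}(0)$ and $m=N-2k+2$. Each factor $1-cw-w^2$ of $G$ has a
root in $[-1,1]$. By Rolle's theorem, for $a\le k-2$ the derivative $G^{(a)}$ has
only real roots $\rho$, and at least $m$ of them lie in $[-1,1]$. Hence
\[
\gamma_{a+1}^2-\gamma_a\gamma_{a+2}\ge m\,\gamma_a^2 .
\]
This is clear if $\gamma_a=0$. Otherwise the left-hand side equals
$\gamma_a^2\sum_\rho\rho^{-2}$.

The numbers $x_b=m^{b/2}|\gamma_{k-1-b}/\gamma_{k-1}|$ therefore satisfy
$x_{-1}=0$, $x_0=1$ and $x_b^2\le x_{b-1}^2+x_bx_{b-2}$. By induction
$x_b\le2^{b/2}$. It follows that
\[
|q_b|=\frac{(k-1)!}{(k-1-b)!}\,\frac{x_b}{m^{b/2}}\le\beta^b,
\qquad\beta^2=\frac{2(k-1)^2}m .
\]
The recursion $r_b=-\sum_{a=1}^bq_ar_{b-a}$ then gives $|r_b|\le2^{b-1}\beta^b$
for $b\ge1$. If $N\ge6k(k-1)$, we have $m>6(k-1)^2$, that is, $\beta^2<1/3$. The
sum in (\ref{term}) then has modulus at most $\beta^2/(1-2\beta^2)<1$. So every
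term of (\ref{sumzero}) is positive, which is a contradiction.
\Done

For two excitations no condition on $N$ is needed.

\Head{Proposition 5.} $s(N,2)=3N-5$ for all $N\ge4$.
\Proof
By Propositions 1--3, it remains to exclude $|\XX|=L=3M$ for $N\ge5$. In that case
(\ref{growth}) is always an equality. So $\dim V_S=6$ for $|S|=2$, and
$\dim V_S=9$ for $|S|=3$.

As in Proposition 1, the first fact shows that the settings are symmetric. By the
second, a nonzero real cubic vanishes on $\XX$, and its symbol is zero in $A$. The
cubic monomials in $u,v,z$ other than $u^3$ and $v^3$ have independent symbols, so
the cubic is $\alpha u^3+\bar\alpha v^3$. After a rotation, $\XX$ thus lies in
$E_0\cup E_1\cup E_2$.

Step 4 now shows that $\XX$ consists of $M$ non-polar directions in each plane, so
(\ref{sumzero}) holds. But for $k=2$ the expression (\ref{term}) equals
$1+q_1^2>0$.
\Done

This completes the proof of the theorem.

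We close with a remark on stochastic local operations and classical communication
(SLOCC) \cite{duer}. G\"uhne and Hyllus \cite{gh} asked how the number of settings
is related to the SLOCC classes. There is a relation in one direction: the bound
$L$ of Proposition 3 holds for every state $\bigotimes_lA_l\Ket{D_{N,k}}$ with
invertible $A_l$.

To see this, note that up to local unitaries and scalars we may assume
$A_l\Ket0=\Ket0$ and $A_l\Ket1=\beta_l\Ket0+\alpha_l\Ket1$, with $\alpha_l\ne0$.
Replace the symbol of $X$ on qubit $l$ by that of $A_l^\dagger XA_l$. Then
\[
\hat u_l=\bar\alpha_l\xi(1+\beta_l\eta),\quad
\hat v_l=\alpha_l\eta(1+\bar\beta_l\xi),\quad
\hat z_l=(1+\bar\beta_l\xi)(1+\beta_l\eta)-|\alpha_l|^2\xi\eta .
\]
The map $\pi$ is still well defined, $\hat v_l$ is $\eta$ times a unit, and modulo
$\eta$ the three symbols still span $1$ and $\xi$. The proof of Proposition 3 uses
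nothing else. In particular, every pure three-qubit state of the W class needs at
least five settings, one more than $\Ket{GHZ}$.

\section{Conclusion}

We have determined the minimal number of local settings for the Dicke state
projector for all $N$ when $k\le2$, and for $N\ge6k(k-1)$ in general. It equals
$(k+1)(N-k)+1$, and in this range nothing is gained by measuring different qubits
in different directions. For all $N$ and $k$ the number is of order $kN$, and our
bounds agree asymptotically whenever $k=o(N)$.

The exact value remains open for $k\ge3$ and $2k\le N<6k(k-1)$. The first such
case is $10\le s(6,3)\le13$. We have counted only non-adaptive projective
settings, and we have not optimized the statistical error of the resulting
fidelity estimate.

\end{document}
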